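# A Mayer–Vietoris proof of the Hashimoto–Kurano theorem on the canonical module of a Cox ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto and Kurano computed the graded canonical module of a Noetherian multi-section ring of a normal projective variety. Their proof over an arbitrary field uses equivariant Grothendieck duality. We give a short proof of the full theorem from textbook local cohomology. The Mayer–Vietoris sequence removes the divisors one at a time, and Serre duality finishes the argument.

## 1. Introduction

Let $X$ be a normal projective variety of dimension $d$ over an arbitrary field $k$, with $H^0(X,\mathcal O_X)=k$. Let $K_X$ be a canonical divisor, so that $\mathcal O_X(K_X)$ is the dualizing sheaf. Fix Weil divisors $D_1,\dots,D_s$. For $n\in\mathbb Z^s$ write $D(n)=\sum n_iD_i$ and $t^n=t_1^{n_1}\cdots t_s^{n_s}$. Inside $k(X)[t_1^{\pm1},\dots,t_s^{\pm1}]$, put
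$$
R=R(X;D_1,\dots,D_s)=\bigoplus_{n\in\mathbb Z^s}H^0\big(X,\mathcal O_X(D(n))\big)\,t^n,
$$
$$
M_{K_X}=\bigoplus_{n\in\mathbb Z^s}H^0\big(X,\mathcal O_X(K_X+D(n))\big)\,t^n .
$$
The graded dual $N^\vee$ of a graded module $N$ is given by $(N^\vee)_n=\operatorname{Hom}_k(N_{-n},k)$.

**Theorem 1** (Hashimoto–Kurano [HK, Theorem 1.2]). *Assume that*

1. *the classes of $D_1,\dots,D_s$ are linearly independent over $\mathbb Z$ in $\operatorname{Cl}(X)$;*
2. *$\mathbb ZD_1+\dots+\mathbb ZD_s$ contains an ample Cartier divisor $A$;*
3. *$R$ is Noetherian.*

*Then $R$ is a local $\mathbb Z^s$-graded $k$-domain. That is, $R$ is a Noetherian graded domain with $R_0=k$ whose homogeneous elements of nonzero degree generate a proper ideal $\mathfrak m$. Moreover,*
$$
\omega_R:=H^{\dim R}_{\mathfrak m}(R)^\vee\;\cong\;M_{K_X}
$$
*as $\mathbb Z^s$-graded $R$-modules.*

### Previous proofs

The case $s=1$ is a classical consequence of Serre duality; see Watanabe [Wa, (2.8)]. Hashimoto and Kurano gave two proofs for general $s$. Both use the description of the homogeneous height one primes of $R$ by Elizondo, Kurano and Watanabe [EKW].

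- The first [HK, §3] identifies $\operatorname{Spec}R$, outside codimension two, with a torus bundle over the regular locus of $X$. It then applies Hashimoto's theory of the equivariant twisted inverse functor [H1] and equivariant local duality.
- The second [HK, §4] uses differential forms and class groups of torus bundles. It requires the regular locus of $X$ to be smooth over $k$, which can fail when $k$ is imperfect.

Kurano [Ku] proved an analogue for $\mathbb N^s$-graded rings. Hashimoto [H2, §15] reproved and generalized the theorem using almost principal bundles. Both again use the equivariant twisted inverse functor, as does every proof of the full theorem that I know.

### What is new

The contribution is the proof. Let $\mathfrak a_i$ be the ideal of $R$ generated by the homogeneous elements of nonzero degree in $R(X;D_1,\dots,D_i)$. After a change of basis, we show that Mayer–Vietoris connecting maps give isomorphisms
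$$
H^{d+1}_{\mathfrak a_1}(R)\;\cong\;H^{d+2}_{\mathfrak a_2}(R)\;\cong\;\cdots\;\cong\;H^{d+s}_{\mathfrak a_s}(R).
$$
The last module is dual to $\omega_R$ by definition. The first is $\bigoplus_n H^d(X,\mathcal O_X(D(n)))$, which is dual to $M_{K_X}$ by Serre duality. In [HK, end of §4], the isomorphism between the two ends is deduced from the theorem. Here it is proved directly.

The argument is the same over every field. It uses no twisted inverse functor, local duality, differential forms or class group computations. It does not need $R$ to be normal or $\omega_R$ to be reflexive, and it never passes to the regular locus of $X$.

Mayer–Vietoris was used to compare a bigraded ring with its diagonal by Lavila-Vidal [LV, Proposition 2.1.3]; see also [CHTV, Hy] for such comparisons. Lemma 2 below is a $\mathbb Z$-graded relative of a known formula for the cohomological dimension of bigraded modules (see [Ra]). The facts in Lemma 3 are known from [EKW, HK]. Both lemmas are proved here in full.

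### Standard facts used

Let $I,I'$ be ideals of a Noetherian ring $S$. We use the following facts from [BS, §§3.2, 5.1, 6.1]. For homogeneous ideals and graded modules, the maps involved preserve degrees [BS, Chapters 13–14].

- **Čech complex.** The functor $H^p_I$ depends only on $\sqrt I$, and is computed by the Čech complex on any finite set of generators of $I$. Hence it commutes with direct sums and vanishes when $p$ exceeds the number of generators. Also, $H^p_I(M)=H^p_{IS'}(M)$ for a module $M$ over a Noetherian $S$-algebra $S'$.
- **Grothendieck vanishing.** $H^p_I(S)=0$ for $p>\dim S$.
- **Mayer–Vietoris.** For every $S$-module $M$ there are exact sequences
$$
H^{p}_I(M)\oplus H^{p}_{I'}(M)\to H^{p}_{I\cap I'}(M)\to H^{p+1}_{I+I'}(M)\to H^{p+1}_I(M)\oplus H^{p+1}_{I'}(M).
$$

The only duality we use is the defining property of the dualizing sheaf [Ha, III.7.5]. It holds over any field and needs no Cohen–Macaulay hypothesis.

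- **Serre duality.** $H^d(X,\mathcal F)^*\cong\operatorname{Hom}(\mathcal F,\mathcal O_X(K_X))$, naturally in the coherent sheaf $\mathcal F$. Here $*$ denotes the $k$-dual.

## 2. A vanishing lemma

We call degrees in a $\mathbb Z$-grading *weights*.

**Lemma 2.** *Let $S$ be a $\mathbb Z$-graded $k$-algebra generated by homogeneous elements $y_1,\dots,y_a$ of weight $\ge0$ and $z_1,\dots,z_b$ of weight $<0$. Put $I=(y_1,\dots,y_a)$ and $J=(z_1,\dots,z_b)$. Then $H^p_I(M)=0$ for every $S$-module $M$ and every $p>\dim S/J$.*

*Proof.* We first show that the weights of each $H^p_I(S)$ are bounded above. Write $S$ as a graded quotient of the polynomial ring $P=k[Y_1,\dots,Y_a,Z_1,\dots,Z_b]$. The module $H^p_{(Y)}(P)$ is zero for $p\neq a$. For $p=a$ it is spanned by the monomials $Y^{-\alpha}Z^\beta$ with all $\alpha_i\ge1$ and $\beta_j\ge0$, and these have weight $\le0$.

It follows by descending induction on $p$ that $H^p_{(Y)}(N)$ has weights bounded above for every finitely generated graded $P$-module $N$. Indeed, it is zero for $p>a$. A graded exact sequence $0\to N'\to F\to N\to0$, with $F$ free of finite rank, gives the inductive step through the exact sequence
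$$
H^p_{(Y)}(F)\to H^p_{(Y)}(N)\to H^{p+1}_{(Y)}(N').
$$
Taking $N=S$ proves the claim.

Now let $c$ be the largest integer for which $H^c_I$ is not the zero functor on $S$-modules. (If there is none, we are done.) This functor is right exact and commutes with direct sums. Hence $H^c_I(M)\cong H\otimes_SM$ for all $M$, where $H=H^c_I(S)$. In particular $H\ne0$, so $H$ has a highest weight. The $z_j$ lower weights, so $JH\neq H$. Therefore
$$
H^c_I(S/J)\cong H/JH\neq0,
$$
and Grothendieck vanishing gives $c\le\dim S/J$. ∎

## 3. Elementary properties of $R$

If $d=0$, then $X=\operatorname{Spec}k$, condition (1) forces $s=0$, and the theorem is trivial. From now on assume $d\ge1$.

For $f=\varphi t^n$ with $\varphi\in k(X)^\times$, put $E(f)=\operatorname{div}\varphi+D(n)$. Then $E(fg)=E(f)+E(g)$, and $f\in R$ if and only if $E(f)\ge0$.

Let $x\in R$ be a nonzero section of a positive multiple of $A$. Then $X_x=X\setminus\operatorname{Supp}E(x)$ is affine, and
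$$
R[1/x]=\bigoplus_n H^0\big(X_x,\mathcal O_X(D(n))\big)\,t^n. \tag{$*$}
$$
This holds because $E(f)$ is effective on $X_x$ exactly when $E(f)+jE(x)\ge0$ for $j\gg0$.

**Lemma 3.** *Assume (1)–(3).*

*(a) The subspace $\mathfrak m=\bigoplus_{n\ne0}R_n$ is an ideal, and $R$ is generated as a $k$-algebra by finitely many homogeneous elements of $\mathfrak m$.*

*(b) $\dim R=d+s$.*

*(c) If $\mathcal O_X(D(n))$ is globally generated, then every prime of $R$ containing $R_n$ has height at least $2$.*

*Proof.* (a) Fix a projective embedding of $X$. The degree of Weil divisors is additive, zero on principal divisors, and positive on nonzero effective divisors. If $n\ne0$ and $0\ne f\in R_n$, then $E(f)$ is effective, and it is nonzero by (1). So $\deg D(n)>0$. Thus $n\mapsto\deg D(n)$ makes $R$ a Noetherian $\mathbb N$-graded ring, with degree zero part $k$ and irrelevant ideal $\mathfrak m$. Any finite set of homogeneous generators of $\mathfrak m$ then generates $R$ over $k$.

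(b) By $(*)$, the ring $R[1/x]$ contains the coordinate ring of the affine variety $X_x$ and is nonzero in every degree. So the fraction field of $R$ is $k(X)(t_1,\dots,t_s)$, which has transcendence degree $d+s$.

(c) Suppose that a prime $\mathfrak p\supseteq R_n$ has height at most $1$, and choose $0\neq f\in R_n$. Then $\mathfrak p$ is minimal over $fR$, hence associated to $R/fR$. So there is $h\in R\setminus fR$ with $hR_n\subseteq fR$. Replacing $h$ by a homogeneous component not in $fR$, we may assume that $h$ is homogeneous.

Let $V$ be any prime divisor of $X$. By global generation, there is a nonzero $g\in R_n$ such that $V$ does not occur in $E(g)$. Since $gh/f\in R$, the coefficient of $V$ in $E(h/f)$ is nonnegative. As $V$ was arbitrary, $h/f\in R$. This is a contradiction. ∎

## 4. Proof of Theorem 1

The first assertion follows from Lemma 3(a).

A change of basis of $\mathbb Z^s$ only relabels the grading, so we may assume that $A=eD_1$ with $e>0$. For $1\le i\le s$, put
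$$
S_i=R(X;D_1,\dots,D_i)\subseteq R.
$$
As an $S_i$-module, $S_i$ is a direct summand of $R$. So $\mathfrak bR\cap S_i=\mathfrak b$ for every ideal $\mathfrak b$ of $S_i$, and $S_i$ is Noetherian. Thus $S_i$ satisfies (1)–(3), and Lemma 3 applies to it. Let $\mathfrak m_i$ be its homogeneous maximal ideal and put $\mathfrak a_i=\mathfrak m_iR$. Note that $\mathfrak a_s=\mathfrak m$.

**Step 1.** *For $2\le i\le s$, there is an isomorphism of $\mathbb Z^s$-graded $R$-modules*
$$
H^{d+i-1}_{\mathfrak a_{i-1}}(R)\cong H^{d+i}_{\mathfrak a_i}(R).
$$

Define the weight of a homogeneous element of $S_i$ to be its exponent of $t_i$. Choose generators of $S_i$ as in Lemma 3(a). Let $I_+$ be the ideal of $R$ generated by those of weight $\ge0$, and $I_-$ the ideal of $R$ generated by those of weight $\le0$. Then
$$
I_++I_-=\mathfrak a_i,\qquad \sqrt{I_+\cap I_-}=\sqrt{\mathfrak a_{i-1}}.
$$

The first equality is clear. For the second, $\mathfrak m_{i-1}$ is spanned by the nonconstant monomials of weight $0$ in the generators. Each such monomial has a factor of weight $\ge0$ and a factor of weight $\le0$, so $\mathfrak a_{i-1}\subseteq I_+\cap I_-$. Conversely, let $y,z$ be generators of weights $u\ge0$ and $-v\le0$. If $uv=0$, then $y$ or $z$ lies in $\mathfrak a_{i-1}$. Otherwise $y^vz^u$ does. Hence $I_+I_-\subseteq\sqrt{\mathfrak a_{i-1}}$, which proves the equality.

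Let $J$ be the ideal of $S_i$ generated by the generators of negative weight. It contains every homogeneous element of negative weight. In particular it contains all sections of $\mathcal O_X(mA-D_i)$, and this sheaf is globally generated for $m\gg0$. By Lemma 3(b) and (c),
$$
\dim S_i/J\le d+i-2.
$$
Lemma 2, applied to the $S_i$-module $R$, gives $H^p_{I_+}(R)=0$ for $p\ge d+i-1$. Reversing the signs of the weights and using $mA+D_i$ gives the same vanishing for $I_-$. The Mayer–Vietoris sequence of $I_+$ and $I_-$ therefore reads
$$
0\to H^{d+i-1}_{\mathfrak a_{i-1}}(R)\to H^{d+i}_{\mathfrak a_i}(R)\to0 .
$$

**Step 2.** *There is an isomorphism of $\mathbb Z^s$-graded $R$-modules*
$$
H^{d+1}_{\mathfrak a_1}(R)\cong\bigoplus_n H^d\big(X,\mathcal O_X(D(n))\big)\,t^n .
$$

Let $x_1,\dots,x_r$ be the $e$-th powers of nonzero homogeneous generators of $\mathfrak m_1$, together with a basis of the sections of a very ample multiple of $A$. These are sections of positive multiples of $A$. They generate $\mathfrak a_1$ up to radical, and the affine open sets $X_{x_j}$ cover $X$. So $H^\bullet_{\mathfrak a_1}(R)$ is the cohomology of
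$$
R\to\bigoplus_jR[1/x_j]\to\bigoplus_{j<l}R[1/(x_jx_l)]\to\cdots .
$$
Deleting the first term does not change the cohomology in position $d+1\ge2$. By $(*)$, what remains is the direct sum of the Čech complexes of the sheaves $\mathcal O_X(D(n))$ for this cover, shifted by one position. This proves Step 2.

**Step 3.** *Dualize.* By Steps 1 and 2, Lemma 3(b) and Serre duality,
$$
(\omega_R)_n\;\cong\;H^d\big(X,\mathcal O_X(-D(n))\big)^*\;\cong\;\operatorname{Hom}\big(\mathcal O_X(-D(n)),\mathcal O_X(K_X)\big).
$$
Since $X$ is normal, the homomorphisms on the right are exactly the multiplications by elements of $H^0(X,\mathcal O_X(K_X+D(n)))$. Hence $(\omega_R)_n\cong(M_{K_X})_n$.

An element $\varphi t^{n'}\in R$ acts on all these spaces through the sheaf map
$$
\varphi\colon\mathcal O_X(-D(n+n'))\to\mathcal O_X(-D(n)).
$$
Serre duality is natural, so the isomorphisms commute with this action. Thus $\omega_R\cong M_{K_X}$ as $\mathbb Z^s$-graded $R$-modules. ∎

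## 5. Two variants

The proof of Theorem 1 is complete. The same argument also handles two variants considered in [HK].

**Dropping condition (1).** In [HK, §3], condition (1) is removed after redefining $\omega_R$ by the twisted inverse functor. The corresponding statement for local cohomology is as follows.

*Assume (2), (3) and $d\ge1$. Then $R$ has a largest proper homogeneous ideal $\mathfrak m$, and $H^{\operatorname{ht}\mathfrak m}_{\mathfrak m}(R)^\vee\cong M_{K_X}$.*

To prove this, let $L=\{n: D(n)\sim0\}$ and $\rho=s-\operatorname{rank}L$. In the $\mathbb N$-grading by $\deg D(n)$, the degree zero part of $R$ is $\bigoplus_{n\in L}R_n$. This is a Laurent polynomial ring over $k$ in $s-\rho$ variables, and its nonzero homogeneous elements are units. So $R$ is finitely generated over $k$, and $\dim R=d+s$ as in Lemma 3(b). The positive part $\mathfrak m$ is the largest proper homogeneous ideal, and it is a prime of height $d+\rho$.

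Choose a sublattice $\Lambda\subseteq\mathbb Z^s$ of rank $\rho$ with $\Lambda\cap L=0$ that contains some $n$ with $D(n)=A$. This is possible because $\deg A>0$. The direct summand $R'=\bigoplus_{n\in\Lambda}R_n$ satisfies (1)–(3). Form $S_1\subseteq\dots\subseteq S_\rho=R'$ as in §4, and put $\mathfrak a_i=\mathfrak m_iR$.

Since $\Lambda+L$ has finite index in $\mathbb Z^s$, every homogeneous element of $\mathfrak m$ has a power that is a unit times an element of $\mathfrak m_\rho$. So $\sqrt{\mathfrak a_\rho}=\mathfrak m$. Steps 1 and 2 use condition (1) only for the rings $S_i$. They therefore give $H^{d+\rho}_{\mathfrak m}(R)\cong\bigoplus_nH^d(X,\mathcal O_X(D(n)))t^n$, and we dualize as in Step 3.

**Rational coefficients.** Let the $D_i$ be $\mathbb Q$-divisors with common denominator $q$. Put $\mathcal O_X(D)=\mathcal O_X(\lfloor D\rfloor)$, and read (1) in $\operatorname{Cl}(X)\otimes\mathbb Q$. The proof of Theorem 1 needs three changes:

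- In Lemma 3(a), grade by $q\deg D(n)$.
- In Lemma 3(c), require $D(n)$ to be integral.
- In Step 1, use $mA\pm qD_i$ in place of $mA\pm D_i$.

Since $\lfloor-D\rfloor=-\lceil D\rceil$, Step 3 gives
$$
\omega_R\cong\bigoplus_nH^0\big(X,\mathcal O_X(K_X+\lceil D(n)\rceil)\big)\,t^n .
$$
This is [HK, Corollary 1.6], written with round-ups.
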